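\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\rot}{\operatorname{rot}}

\title{The finiteness lengths of framed mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the finiteness length of the stabilizer, in the mapping class
group, of a framing, a line field or, more generally, a $k$-framing of a
punctured surface. In genus $1$ we determine it for every $k$-framing.
The answer is governed by the subsets of punctures whose orders sum to
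zero. In genus $g\geq 2$ we give a lower bound for every $k$-framing.
If there are $a$ zeros, all simple, and the poles have order at most
$k$, we prove that the stabilizer is of type $F_{a-1}$ and not of type
$FP_a$.
\end{abstract}

\begin{center}
Introduction
\end{center}

Let $S$ be a closed connected oriented surface of genus $g$, and
$P=\{p_1,\dots,p_n\}$ a non-empty finite subset of $S$. We regard the
cotangent bundle of $S$ as a complex line bundle. For an integer
$k\geq1$, a {\it $k$-framing} is a homotopy class of nowhere vanishing
continuous sections of its $k$-th tensor power over $S\setminus P$.
Thus a $1$-framing is a framing and a $2$-framing is a line field.
Near $p_i$, a $k$-framing $\xi$ is homotopic to $z^{m_i}dz^k$ for a
unique integer $m_i$. We call $m=(m_1,\dots,m_n)$ the {\it signature}
of $\xi$. It satisfies
$$
m_1+\dots+m_n=k(2g-2).
$$
The point $p_i$ is a {\it zero} of order $m_i$ if $m_i>0$, and a
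{\it pole} of order $-m_i$ if $m_i<0$.

The group $\Gamma=\Mod(S,P)$ of mapping classes fixing $P$ pointwise
acts on the set of $k$-framings. The stabilizer $\Gamma_\xi$ of $\xi$ is
called a {\it framed mapping class group}. Orbits were classified by
Randal-Williams \cite{RW} and Kawazumi \cite{Ka} for framings, and by
Lekili and Polishchuk \cite{LP} for line fields. The stabilizers occur
as monodromy groups of strata of abelian differentials \cite{CS} and as
fundamental groups of moduli spaces of dilation surfaces \cite{ABW}.
If $g\geq1$ and $m\neq0$, then $\Gamma_\xi$ has infinite index in
$\Gamma$, so it need not share the finiteness properties of $\Gamma$.
Calderon and Salter \cite{CS} proved that it is finitely generated if
$k=1$, $g\geq5$ and all the $m_i$ are positive. We know of no published
result on its higher finiteness properties.

Recall that a group is of type $F_j$ if it has a classifying space with
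finite $j$-skeleton. It is of type $FP_j$ if the trivial module $\Z$ has
a projective resolution which is finitely generated in degrees $\leq j$.
The former property implies the latter. The {\it finiteness length} of a
group is the supremum of those $j$ for which it is of type $F_j$.
For $w=(w_1,\dots,w_a)\in\Z^a$ we define
$$
\nu(w):=\max\left\{s;\
\begin{array}{l}
\text{there are $s$ pairwise disjoint non-empty subsets}\\
J\subset\{1,\dots,a\}\text{ with }\sum_{i\in J}w_i=0
\end{array}\right\}.
$$

If $g=0$, a $k$-framing is determined by its signature, so that
$\Gamma_\xi=\Gamma$ is of type $F_\infty$. In positive genus we have the
following bound.

\begin{thm}[Theorem \ref{thm:lower}]\label{intro:lower}
If $g\geq1$ and $m\neq0$, then $\Gamma_\xi$ is of type
$F_{n-\nu(m)-1}$.
\end{thm}

In the case $g\geq2$ we prove that this bound is exact for the following
signatures.

\begin{thm}[Corollary \ref{cor:simple}]\label{intro:simple}
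Suppose $g\geq2$. Let $\xi$ be a $k$-framing with exactly $a$ zeros, all
of order $1$, and with poles of order at most $k$. Then $\Gamma_\xi$ is
of type $F_{a-1}$ and not of type $FP_a$. If $g\geq3$, then
$H_a(\Gamma_\xi;\Q)$ is infinite-dimensional.
\end{thm}

For example, the stabilizer of the horizontal line field of a
holomorphic quadratic differential with simple zeros has finiteness
length $4g-5$. The stabilizer of a framing with simple zeros and $b$
simple poles has finiteness length $2g-3+b$. In particular, the genus
alone gives no upper bound. Theorem \ref{thm:genus2} also covers some
signatures with multiple zeros.

In the case $g=1$ we obtain a complete answer.

\begin{thm}[Theorem \ref{thm:genus1}]\label{intro:genus1}
Suppose $g=1$, and let $\xi$ be any $k$-framing.
\begin{enumerate}
\item[(i)] If $m=0$, then $\Gamma_\xi$ is of type $F_\infty$.
\item[(ii)] If $m\neq0$, then $\Gamma_\xi$ is of type $F_{n-\nu(m)-1}$
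and not of type $FP_{n-\nu(m)}$.
\end{enumerate}
\end{thm}

For $g\geq2$ and an arbitrary signature we do not determine the
finiteness length. The bound of Theorem \ref{intro:lower} is not always
exact, as the case $n=1$ of \cite{CS} shows.

The lower bound comes from the kernel of a weighted Abel--Jacobi
homomorphism on a surface braid group. Such kernels were considered by
Walker \cite{Wa}. We move configurations along the horizontal leaves of
a holomorphic $1$-form, and apply the theory of Bieri and Renz
\cite{BR}\cite{Re}. Holomorphic $1$-forms were used in that theory by
Delzant \cite{De} and by Llosa Isenrich and Py \cite{LIP}. Similar
kernels in direct products of surface groups were studied by Dimca,
Papadima and Suciu \cite{DPS}.

For the upper bound we map a homology group of this kernel to a module
of rank one, on which divisibility conditions give infinitely many
invariants. Divisibility also distinguishes the orbits of framings in
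genus $1$ \cite[\S2.3]{Ka}. For $g\geq2$ our module is a product of
determinants of the homology of the universal abelian cover. The
relation between such a determinant and the cocycle of a framing goes
back to Morita \cite{Mo89}\cite{Mo93}. Minahan and Putman \cite{MP}
found infinite-dimensional twisted homology of mapping class groups with
coefficients in the homology of the same cover.

In \S1 we study the kernels in surface braid groups. In \S2.1 we deduce
the lower bound and give a criterion for the upper bound. The criterion
is applied for $g\geq2$ in \S2.2, and for $g=1$ in \S2.3. Surfaces with
boundary are discussed in \S2.4.

From now on we assume $g\geq1$, and write $H:=H_1(S;\Z)$. We denote by
$R$ the group ring $\Q[H]$, with basis $\{t^h\}_{h\in H}$, and by $F$
its field of fractions. By $\Conf_a(M)$ we mean the space of ordered
$a$-tuples of distinct points of $M$. We use freely the Birman exact
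sequence \cite{FM} and the fact that mapping class groups are of type
$F_\infty$ \cite{Ha}. We also use two standard facts about an extension
$1\to K\to G\to Q\to1$. If $K$ and $Q$ are of type $F_j$, so is $G$.
If $K$ is of type $F_\infty$, then $G$ is of type $F_j$ (resp.\ $FP_j$)
if and only if $Q$ is.

\tableofcontents

\section{Surface braid groups}

In this section we fix a finite subset $B\subset S$, possibly empty, and
a non-zero vector $w\in\Z^a$. The manifold $X:=\Conf_a(S\setminus B)$ is
aspherical. A loop in $X$ is a tuple $(\gamma_1,\dots,\gamma_a)$ of
loops in $S$. We define
$$
\mu_w:\pi_1(X)\to H,\quad
(\gamma_1,\dots,\gamma_a)\mapsto\sum^a_{i=1}w_i[\gamma_i].
$$
Its image is $\gcd(w_1,\dots,w_a)H$.

We need the following criterion. It combines Renz's characterization of
the homotopical invariant $\Sigma^j$ with the theorem that $\Sigma^j$
decides which subgroups above the commutator subgroup are of type $F_j$.

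\begin{thm}[Renz \cite{Re}; see also \cite{BR}\cite{BG}]\label{thm:Renz}
Let $\pi$ be the fundamental group of a finite aspherical complex $X_0$
with universal cover $\widetilde X_0$, and $K\subset\pi$ a normal
subgroup with abelian quotient. Suppose that, for every non-zero
homomorphism $\chi:\pi\to\R$ vanishing on $K$, there exist
\begin{enumerate}
\item[(i)] a continuous function $f:\widetilde X_0\to\R$ with
$f(\gamma x)=f(x)+\chi(\gamma)$ for all $\gamma\in\pi$, and
\item[(ii)] a $\pi$-equivariant cellular map $\Phi$ from the
$j$-skeleton of $\widetilde X_0$ to itself with $f\circ\Phi\geq f+1$.
\end{enumerate}
Then $K$ is of type $F_j$.
\end{thm}

To construct $\Phi$, choose a complex structure on $S$ and a non-zero
holomorphic $1$-form $\omega$. Let $Z$ be the union of $B$ and the zero
set of $\omega$. On $S\setminus Z$ we have the real vector field on
which $\omega$ takes the value $1$. We call its trajectories in
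$S\setminus Z$ {\it leaves}. We write $z+u$ for the image of $z$ under
its flow at time $u\in\R$, whenever this is defined. For $z\in Z$ we
define only $z+0:=z$.

\begin{dfn}
A vector $u\in\R^a$ is {\it admissible} at $z=(z_1,\dots,z_a)\in X$ if,
for every $s\in[0,1]$, the points $z_1+su_1,\dots,z_a+su_a$ are defined
and pairwise distinct.
\end{dfn}

An admissible vector defines a path $s\mapsto z+su$ in $X$. The integral
along this path of the closed $1$-form
$$
\theta:=\sum^a_{i=1}w_i\operatorname{pr}_i^*\operatorname{Re}\omega
$$
on $S^a$ equals $\sum_iw_iu_i$.

\begin{lem}\label{lem:convex}
The vectors admissible at $z$ form a convex set. A vector admissible at
$z$ is admissible at all points sufficiently close to $z$.
\end{lem}
\begin{proof}
The point $z_i+su_i$ is defined for all $s\in[0,1]$ if and only if $u_i$
lies in a certain interval containing $0$. This interval is $\{0\}$ if
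$z_i\in Z$. Assume these conditions for all $i$. Then the $i$-th and
$l$-th points can meet only if $z_i$ and $z_l$ lie on the same leaf. In
that case they meet at time $s$ if and only if $s(u_i-u_l)$ belongs to
the set $\{x\in\R;\ z_i+x=z_l\}$. This set is closed and discrete, and
does not contain $0$. So the two points stay distinct if and only if
$u_i-u_l$ lies in the component of $0$ in its complement. All of these
conditions are convex.

The second assertion holds because the flow on $S\setminus Z$ is
continuous with open domain, the points with $u_i=0$ do not move, and
$[0,1]$ is compact.
\end{proof}

For $C>0$, let $U_C$ be the set of points of $X$ at which some vector
$u$ with $\sum_iw_iu_i>C$ is admissible. It is open by
Lemma \ref{lem:convex}.

\begin{lem}\label{lem:push}
There is a homotopy $U_C\times[0,1]\to X$, starting at the inclusion,
such that the integral of $\theta$ along each track is greater than $C$.
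\end{lem}
\begin{proof}
By Lemma \ref{lem:convex} and a partition of unity, there is a
continuous map $u:U_C\to\R^a$ such that $u(z)$ is admissible at $z$ and
$\sum_iw_iu_i(z)>C$. Consider the map $(z,s)\mapsto z+su(z)$. Its $i$-th
coordinate is clearly continuous where $z_i\notin Z$. If $z_i\in Z$,
then $u_i(z)=0$. Continuity at such a point follows because, for any
$z'$, the $i$-th point travels a distance at most $|u_i(z')|$ in the
singular flat metric $|\omega|$.
\end{proof}

\begin{lem}\label{lem:bad}
The set $X\setminus U_C$ is contained in a countable union of images of
smooth maps from manifolds of dimension at most $a+\nu(w)$.
\end{lem}
\begin{proof}
Put $T:=C+1$. To $z\in X$ we associate a graph with vertices
$1,\dots,a$ and $*$. We join $i$ and $l$ if $z_l=z_i+x$ for some
$|x|\leq T$. We join $i$ and $*$ if $z_i+x$ is undefined for some
$|x|\leq T$.

Let $J$ be a component of the graph not containing $*$, and
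$1_J\in\R^a$ its characteristic vector. Then both vectors $\pm T1_J$ are
admissible at $z$. In fact, the points indexed by $J$ can flow for time
$\pm T$, they do not meet each other since the flow is injective, and
they do not meet any other point since $J$ is a component. Hence, if the
integer $\sum_{i\in J}w_i$ is not zero, we have $z\in U_C$.

Thus, if $z\notin U_C$, the number $s$ of components not containing $*$
is at most $\nu(w)$. Choose a rooted spanning tree of each component,
with $*$ as one of the roots. The points corresponding to the other $s$
roots depend on two real parameters each. A point corresponding to a
child of $*$ lies in $Z$ or on one of the finitely many leaves having an
end in $Z$. Every remaining point is obtained from its parent by the
flow. So $z$ belongs to one of countably many smooth families, each with
at most $2s+(a-s)\leq a+\nu(w)$ parameters.
\end{proof}

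\begin{thm}\label{thm:braid}
The kernel of $\mu_w$ is of type $F_{a-\nu(w)-1}$.
\end{thm}
\begin{proof}
Put $j:=a-\nu(w)-1$. The complement of $X$ in $S^a$ is a closed
algebraic subset. Triangulate $S^a$ so that it is a full subcomplex.
Then $X$ deformation retracts onto the finite subcomplex $X_0$ spanned
by the vertices in $X$, and each point moves inside a simplex during the
retraction.

A non-zero homomorphism $\chi:\pi_1(X)\to\R$ vanishing on $\ker\mu_w$
has the form $e\circ\mu_w$ with $0\neq e\in H^1(S;\R)$. Take $\omega$ to
be the holomorphic $1$-form whose real part represents $e$. A primitive
$f$ of $\theta$ on the universal cover of $X$ satisfies the condition
(i) of Theorem \ref{thm:Renz}. Since $\theta$ is a closed form on all of
$S^a$, there is a constant $C_0$ which bounds the absolute value of its
integral along any path inside a simplex. Put $C:=2C_0+2$.

We have $j+(a+\nu(w))<2a=\dim X$. By Lemma \ref{lem:bad} and general
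position, the inclusion of the $j$-skeleton of $X_0$ in $X$ can be moved
into $U_C$ by an arbitrarily small homotopy. We choose one which changes
$f$ by less than $1$. Follow it by the homotopy of Lemma \ref{lem:push},
then by the retraction onto $X_0$, and finally by a simplicial
approximation. Each of the last two steps changes $f$ by at most $C_0$.
Lifting the whole homotopy to the universal cover, we obtain an
equivariant cellular map $\Phi$ on the $j$-skeleton with
$$
f\circ\Phi\geq f-1+C-2C_0=f+1.
$$
Now Theorem \ref{thm:Renz} applies.
\end{proof}

We denote by $\mathcal F_w$ the local system on $(S\setminus B)^a$ with
fiber $F$ and monodromy $t^{\sum_i w_i[\gamma_i]}$ along
$(\gamma_1,\dots,\gamma_a)$.

\begin{cor}\label{cor:onto}
If all the $w_i$ are positive, the map
$H_a(X;\mathcal F_w)\to H_a((S\setminus B)^a;\mathcal F_w)$ is
surjective.
\end{cor}
\begin{proof}
We have $\nu(w)=0$. By Theorem \ref{thm:braid}, $H_q(\ker\mu_w;\Q)$ is
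finite-dimensional for $q<a$, and so is a torsion module over the group
ring of the image of $\mu_w$. Hence
\begin{equation}\label{eq:vanish}
H_q(X;\mathcal F_w)=0\quad\text{for $q<a$.}
\end{equation}
Stratify $(S\setminus B)^a$ according to which coordinates coincide. A
stratum with $l$ distinct points is a complex submanifold of codimension
$a-l$ isomorphic to $\Conf_l(S\setminus B)$. The restriction of
$\mathcal F_w$ to it is $\mathcal F_{w'}$, where the entries of $w'$ are
sums of entries of $w$, and so are positive. Add the strata with $l<a$
to $X$ in decreasing order of $l$. By \eqref{eq:vanish} for $w'$ and the
Thom isomorphism, the relative homology at each step vanishes in degrees
less than $l+2(a-l)=2a-l$. Since $2a-l>a$, we obtain
$H_a((S\setminus B)^a,X;\mathcal F_w)=0$.
\end{proof}

\section{Framed mapping class groups}
\subsection{Generalities}

The ratio of two $k$-framings is a homotopy class of maps
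$S\setminus P\to\mathbb C^\times$, that is, an element of
$H^1(S\setminus P;\Z)$. It lies in $H^1(S;\Z)$ if and only if the two
signatures agree. So the $k$-framings of signature $m$ form a torsor
under $H^1(S;\Z)$, which we identify with $H$ by Poincar\'e duality.
Fix one of them, $\xi$. Then
$$
c:\Gamma\to H,\quad\varphi\mapsto\varphi_*\xi-\xi,
$$
satisfies $c(\varphi\psi)=c(\varphi)+\varphi_*c(\psi)$, and
$\Gamma_\xi=c^{-1}(0)$.

Let $\Pi$ be the kernel of the forgetful map $\Gamma\to\Mod(S)$. An
element $\beta\in\Pi$ is the end of an isotopy $\{\beta_s\}$ of $S$
starting at the identity. Let $\gamma_i$ be the loop
$s\mapsto\beta_s(p_i)$. The following formula is well known.

\begin{lem}\label{lem:cocycle}
With a suitable sign convention for Poincar\'e duality, we have
$c(\beta)=\sum^n_{i=1}m_i[\gamma_i]$ for all $\beta\in\Pi$.
\end{lem}
\begin{proof}
For an immersed loop $\ell$ in $S\setminus P$, let $\rot_\xi(\ell)$ be
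the degree of the map
$\xi(\dot\ell^{\otimes k}):S^1\to\mathbb C^\times$. The value of
$c(\beta)$ on $\ell$ is $\rot_\xi(\beta^{-1}\ell)-\rot_\xi(\ell)$. For
generic $\ell$, the number $\rot_\xi(\beta_s^{-1}\ell)$ changes only
when the curve crosses some $p_i$. There it jumps by $m_i$ times the
sign of the crossing (compare \cite[\S2.3]{Ka}). The crossings of $p_i$
correspond to the intersection points of $\gamma_i$ and $\ell$.
\end{proof}

For the rest of this subsection we assume $m\neq0$. We put
$r:=\gcd(m_1,\dots,m_n)$ and
$$
\mu:=\tfrac1r\,c|_\Pi:\Pi\to H.
$$
This is a surjective homomorphism, equivariant for the conjugation
action of $\Gamma$.

Consider a decomposition $P=A\sqcup B$ such that $S\setminus B$ has
negative Euler characteristic and $m$ does not vanish identically on
$A$. We have the Birman exact sequence
$$
1\to\Pi_A\to\Gamma\to\Mod(S,B)\to1,\qquad
\Pi_A=\pi_1(\Conf_{|A|}(S\setminus B)).
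$$
Conjugation by $\varphi\in\Gamma$ on $\Pi_A$ is the automorphism induced
by the action of $\varphi$ on the configuration space. The group
$K_A:=\Pi_A\cap\ker\mu$ is normal in $\Gamma$.

\begin{lem}\label{lem:ext}
The group $K_A$ is contained in $\Gamma_\xi$, and $\Gamma_\xi/K_A$ is of
type $F_\infty$. Both $K_A$ and $\Gamma_\xi$ are of type
$F_{|A|-\nu(m|_A)-1}$.
\end{lem}
\begin{proof}
Clearly $\Gamma_\xi\cap\Pi_A=K_A$. By Lemma \ref{lem:cocycle}, $\Pi_A$
acts on the $k$-framings of signature $m$ as the group of translations
by a finite index subgroup of $H$. So it has finitely many orbits. The
group $\Gamma$ permutes them, and the stabilizer of the orbit of $\xi$
is $\Pi_A\Gamma_\xi$. Hence $\Gamma_\xi/K_A$ is a finite index subgroup
of $\Mod(S,B)$. The last assertion follows from Lemma \ref{lem:cocycle}
and Theorem \ref{thm:braid}.
\end{proof}

\begin{thm}\label{thm:lower}
If $m\neq0$, then $\Gamma_\xi$ is of type $F_{n-\nu(m)-1}$.
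\end{thm}
\begin{proof}
If $g\geq2$, apply Lemma \ref{lem:ext} with $A=P$. If $g=1$, take
$B=\{p_n\}$. In this case $\sum_im_i=0$. So a maximal family of disjoint
non-empty subsets with sum zero is a partition of $\{1,\dots,n\}$, and
exactly one of its blocks contains $n$. Hence $\nu(m|_A)=\nu(m)-1$ and
$|A|-\nu(m|_A)=n-\nu(m)$.
\end{proof}

Next we give the criterion for the upper bound. The group $\Gamma$ acts
on the field $F$ by $\varphi(t^h)=t^{\varphi_*h}$. By a {\it $\mu$-line}
we mean a one-dimensional $F$-vector space with a semilinear action of
$\Gamma$, in which every $\beta\in\Pi$ acts as multiplication by
$t^{-\mu(\beta)}$.

We will use that the abelianization of $\Mod(S)$ is finite, and is
trivial for $g\geq3$ \cite{FM}. We will also use
\begin{equation}\label{eq:Morita}
H^1(\Mod(S);H\otimes\Q)=0.
\end{equation}
For $g\geq2$ this is due to Morita \cite{Mo89}. For $g=1$ it holds
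because a central element acts on $H$ as $-1$.

\begin{prop}\label{prop:criterion}
Let $P=A\sqcup B$ be as above, with $\mu(\Pi_A)=H$, and let $d\geq1$.
Suppose that
\begin{enumerate}
\item[(i)] $K_A$ is of type $F_{d-1}$, and
\item[(ii)] there is a non-zero $\Gamma$-equivariant $\Q$-linear map
from $H_d(K_A;\Q)$ to a $\mu$-line $D$.
\end{enumerate}
Then $H_d(\Gamma_\xi;\Q_\varepsilon)$ is infinite-dimensional for some
character $\varepsilon:\Mod(S)\to\{\pm1\}$. In particular, $\Gamma_\xi$
is not of type $FP_d$.
\end{prop}
\begin{proof}
The group $\Pi_A$ has a finite classifying space, and the ring
$\Q[\Pi_A/K_A]\cong R$ is Noetherian. So $H_d(K_A;\Q)$ is finitely
generated over this ring. Its image $\mathfrak a\subset D$ is therefore
a non-zero finitely generated $R$-submodule, invariant under $\Gamma$.
Since $R$ is a unique factorization domain, there is a smallest cyclic
submodule $R\delta\subset D$ containing $\mathfrak a$. It is also
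invariant under $\Gamma$. The units of $R$ are the non-zero multiples of
monomials, so that
$$
\varphi(\delta)=\varepsilon(\varphi)\,t^{b(\varphi)}\delta
\qquad(\varphi\in\Gamma)
$$
for a homomorphism $\varepsilon:\Gamma\to\Q^\times$ and a crossed
homomorphism $b:\Gamma\to H$.

On $\Pi$ we have $\varepsilon=1$ and $b=-c/r$. Hence $\varepsilon$ and
$b+c/r$ descend to $\Mod(S)$. In particular, $\varepsilon$ takes values
in $\{\pm1\}$. By \eqref{eq:Morita} there is $v\in H\otimes\Q$ with
$b(\varphi)+c(\varphi)/r=v-\varphi_*v$ for all $\varphi\in\Gamma$. Since
$c$ vanishes on $\Gamma_\xi$, we obtain
\begin{equation}\label{eq:linear}
\varphi(t^h\delta)=\varepsilon(\varphi)\,t^{v+\varphi_*(h-v)}\delta
\qquad(\varphi\in\Gamma_\xi,\ h\in H).
\end{equation}
For a prime $l$ not dividing the denominator of $v$, define
$$
\sigma_l:R\delta\to\Q,\quad
\sum_hx_ht^h\delta\mapsto\sum_{h\equiv v\bmod l}x_h.
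$$
By \eqref{eq:linear} we have
$\sigma_l\circ\varphi=\varepsilon(\varphi)\sigma_l$ for
$\varphi\in\Gamma_\xi$.

We claim that the $\sigma_l$, for all sufficiently large $l$, are
linearly independent on $\mathfrak a$. Choose
$x=\sum_{u\in E}x_ut^u\delta\in\mathfrak a$, where $E\subset H$ is
finite, $0\in E$ and $x_0\neq0$. Let $l_0,\dots,l_s$ be distinct primes,
so large that each map $E\to H/l_iH$ is injective and not surjective. By
the Chinese remainder theorem there is $h\in H$ such that
$h\equiv v\bmod l_0$, while $h+u\not\equiv v\bmod l_i$ for all $u\in E$
and $i\geq1$. Then $t^hx\in\mathfrak a$ satisfies
$\sigma_{l_0}(t^hx)=x_0\neq0$ and $\sigma_{l_i}(t^hx)=0$ for $i\geq1$.
This proves the claim.

Now consider the Lyndon--Hochschild--Serre spectral sequence
$$
E^2_{p,q}=H_p\bigl(\Gamma_\xi/K_A;\,H_q(K_A;\Q)\otimes\Q_\varepsilon\bigr)
\Longrightarrow H_{p+q}(\Gamma_\xi;\Q_\varepsilon).
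$$
By the claim, $E^2_{0,d}$ is infinite-dimensional. By (i) and
Lemma \ref{lem:ext}, $E^2_{p,q}$ is finite-dimensional for $q<d$. Only
finitely many differentials arrive at the position $(0,d)$, and they all
start in the rows $q<d$. Hence the subspace $E^\infty_{0,d}$ of
$H_d(\Gamma_\xi;\Q_\varepsilon)$ is infinite-dimensional.
\end{proof}

Our $\mu$-lines will be built from the following spaces. Let
$\widetilde S\to S$ be the universal abelian cover, with deck group $H$.
For $C\subset S$ we denote its preimage by $\widetilde C$. For a
non-zero integer $w$ and an $R$-module $M$ we put
$M^{(w)}:=M\otimes_RF$, where $R$ is embedded in $F$ by
$t^h\mapsto t^{wh}$. This is an exact functor. For a finite set
$C\subset S$ and a point $p\in S$ we define
$$
V^{(w)}_C:=H_1(\widetilde S\setminus\widetilde C;\Q)^{(w)},\qquad
L^{(w)}_p:=H_0(\widetilde{\{p\}};\Q)^{(w)}.
$$
The space $L_p^{(w)}$ is one-dimensional over $F$. The surface
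$\widetilde S\setminus\widetilde C$ is connected and non-compact, so
$H_q(\widetilde S\setminus\widetilde C;\Q)^{(w)}=0$ for $q\neq1$.
Computing the Euler characteristic, we find
\begin{equation}\label{eq:dim}
\dim_FV^{(w)}_C=2g-2+|C|.
\end{equation}
The homology exact sequence of the pair
$(\widetilde S,\widetilde S\setminus\widetilde C)$ gives
\begin{equation}\label{eq:exact}
0\to\bigoplus_{p\in C}L^{(w)}_p\to V^{(w)}_C\to V^{(w)}_\emptyset\to0,
\end{equation}
where a point of $\widetilde C$ is sent to a small loop around it.

\subsection{The case $g\geq2$}

In this subsection we suppose $g\geq2$, and regard the signature as a
function on $P$. We write $1_C$ for the characteristic function of
$C\subset P$.

\begin{dfn}\label{dfn:product}
Let $A\subset P$ be the set of zeros and $B:=P\setminus A$. The
signature $m$ is {\it of product type} if there are a partition
$A=A_1\sqcup\dots\sqcup A_s$, subsets $B_1,\dots,B_s\subset B$ and
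positive integers $\kappa_1,\dots,\kappa_s$ such that
$$
m=\sum^s_{j=1}\kappa_j(1_{A_j}-1_{B_j})\quad\text{and}\quad
|A_j|=2g-2+|B_j|\ \text{ for all $j$.}
$$
\end{dfn}

The sets $B_j$ need not be disjoint. An example is the signature of
$\omega_1^{\kappa_1}\cdots\omega_s^{\kappa_s}$, where the $\omega_j$ are
meromorphic $1$-forms with simple zeros and poles, and no zero of one of
them is a zero or a pole of another.

\begin{thm}\label{thm:genus2}
Suppose $g\geq2$. Let $\xi$ be a $k$-framing whose signature is of
product type, and $a$ the number of its distinct zeros. Then
$\Gamma_\xi$ is of type $F_{a-1}$ and not of type $FP_a$. If $g\geq3$,
then $H_a(\Gamma_\xi;\Q)$ is infinite-dimensional.
\end{thm}
\begin{proof}
We use the notation of Definition \ref{dfn:product}. Since
$\nu(m|_A)=0$, the groups $K_A$ and $\Gamma_\xi$ are of type $F_{a-1}$
by Lemma \ref{lem:ext}. Each $A_j$ is non-empty, so that
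$r=\gcd(\kappa_1,\dots,\kappa_s)$ and $\mu(\Pi_A)=H$. It remains to
verify the condition (ii) of Proposition \ref{prop:criterion} for $d=a$.
We put $w_j:=\kappa_j/r$, and $w(p):=w_j$ for $p\in A_j$.

First we construct the $\mu$-line. By \eqref{eq:dim}, the space
$$
D:=\bigotimes^s_{j=1}{\textstyle\bigwedge^{|A_j|}}V^{(w_j)}_{B_j}
\ \otimes\ L^{-1},\qquad\text{where }
L:=\bigotimes_{p\in A}L^{(w(p))}_p,
$$
is one-dimensional. Here all the operations are taken over $F$. A lift
$\widetilde\varphi$ to $\widetilde S$ of a mapping class
$\varphi\in\Gamma$ acts semilinearly on each factor. A deck
transformation $h\in H$ acts on the $j$-th exterior power by
$t^{|A_j|w_jh}$, and on $L$ by the product of these monomials. So it
acts trivially on $D$, and we obtain a semilinear action of $\Gamma$ on
$D$.

Let $\beta\in\Pi$, with trajectories $\gamma_p$, $p\in P$. Lift the
isotopy $\{\beta_s\}$ to $\widetilde S$, starting at the identity. The
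resulting lift of $\beta$ acts trivially on $V^{(w_j)}_\emptyset$, and
acts on $L^{(w_j)}_p$ by $t^{w_j[\gamma_p]}$. By \eqref{eq:exact}, it
acts on $D$ as the monomial with exponent
$$
\sum^s_{j=1}w_j\Bigl(\sum_{p\in B_j}[\gamma_p]
-\sum_{p\in A_j}[\gamma_p]\Bigr)=-\mu(\beta).
$$
Hence $D$ is a $\mu$-line.

Next we construct the map. Let $Y'$ be the quotient of
$(\widetilde S\setminus\widetilde B)^A$ by the kernel of the surjection
$H^A\to H$, $(h_p)\mapsto\sum_pw(p)h_p$. It is a covering of
$(S\setminus B)^A$ with deck group $H$. Its restriction $Y$ over the
configuration space is a classifying space of $K_A$. By the K\"unneth
formula we have a map
$$
\iota:H_a(K_A;\Q)=H_a(Y;\Q)\to
H_a(Y';\Q)\otimes_RF=\bigotimes_{p\in A}V^{(w(p))}_B.
$$
By Corollary \ref{cor:onto}, its image spans the target over $F$.

Choose a lift $\widetilde p\in\widetilde S$ of each $p\in A$. These
lifts define a base point $y_0\in Y$ and a generator
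$e_0:=\bigotimes_p\widetilde p$ of $L$. A lift $\widetilde\varphi$ of
$\varphi\in\Gamma$ acts diagonally on $Y'$ and preserves $Y$. It sends
$y_0$ to its translate by some $h\in H$, and then
$\widetilde\varphi(e_0)=t^he_0$. Conjugation by $\varphi$ on $K_A$ is
induced by the lift to $Y$ which fixes $y_0$. So $\varphi$ acts on
$H_a(Y;\Q)$ as $t^{-h}\widetilde\varphi_*$. This shows that the map
$$
H_a(K_A;\Q)\to\bigotimes_{p\in A}V^{(w(p))}_B\otimes L^{-1},\quad
x\mapsto\iota(x)\otimes e_0^{-1},
$$
is $\Gamma$-equivariant. We compose it with the equivariant surjection
onto $D$ given by the natural maps
$$
\bigotimes_{p\in A_j}V^{(w_j)}_B\to\bigotimes_{p\in A_j}V^{(w_j)}_{B_j}
\to{\textstyle\bigwedge^{|A_j|}}V^{(w_j)}_{B_j},\qquad 1\leq j\leq s.
$$
The image of the composite spans $D$ over $F$, so it is not zero.

Now Proposition \ref{prop:criterion} applies. If $g\geq3$, the character
$\varepsilon$ is trivial. This completes the proof.
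\end{proof}

\begin{cor}\label{cor:simple}
Suppose $g\geq2$. Let $\xi$ be a $k$-framing with exactly $a$ zeros, all
of order $1$, and with poles of order at most $k$. Then $\Gamma_\xi$ is
of type $F_{a-1}$ and not of type $FP_a$. If $g\geq3$, then
$H_a(\Gamma_\xi;\Q)$ is infinite-dimensional.
\end{cor}
\begin{proof}
For $1\leq j\leq k$, let $B_j$ be the set of poles of order at least
$j$, and put $\kappa_j:=1$. Since $\sum_im_i=k(2g-2)$, we have
$a=\sum^k_{j=1}(2g-2+|B_j|)$. So the set of zeros has a partition as in
Definition \ref{dfn:product}.
\end{proof}

\subsection{The genus $1$ case}

Here we identify $S$ with the group $(H\otimes\R)/H$, so that
$\Mod(S)=SL_2(\Z)$. We have $\sum_im_i=0$. As we saw in the proof of
Theorem \ref{thm:lower}, $\nu(m)$ is the largest number of blocks in a
partition of $\{1,\dots,n\}$ such that the $m_i$ sum to zero on each
block.

\begin{thm}\label{thm:genus1}
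Suppose $g=1$, and let $\xi$ be any $k$-framing.
\begin{enumerate}
\item[(i)] If $m=0$, then $\Gamma_\xi$ is of type $F_\infty$.
\item[(ii)] If $m\neq0$, then $\Gamma_\xi$ is of type $F_{n-\nu(m)-1}$
and not of type $FP_{n-\nu(m)}$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lemma \ref{lem:cocycle}, $\Gamma$ acts on the $k$-framings of
signature $0$ through $SL_2(\Z)$. The translation invariant $k$-framing
is fixed, so this action is isomorphic to the linear action on $H$.
Hence $\Gamma_\xi/\Pi$ is $SL_2(\Z)$ or infinite cyclic. Since $\Pi$ is
of type $F_\infty$, so is $\Gamma_\xi$.

(ii) Put $d:=n-\nu(m)\geq1$, $B:=\{p_n\}$ and $A:=P\setminus B$. Then
$\Pi_A=\Pi$, so that $\mu(\Pi_A)=H$. By the proof of
Theorem \ref{thm:lower}, the groups $K_A$ and $\Gamma_\xi$ are of type
$F_{d-1}$. We verify the condition (ii) of
Proposition \ref{prop:criterion}.

Choose a partition of $\{1,\dots,n\}$ into $\nu(m)$ blocks with sum
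zero, and choose one element of each block, which we call its root. Let
$I$ be the set of the $d$ remaining indices. For $i\in I$, let $\rho(i)$
be the root of the block of $i$, and put $w_i:=m_i/r$. We have
$w_i\neq0$, since otherwise $\{i\}$ could be split off as a new block.

The Birman exact sequence identifies $\Pi$ with $\pi_1(\Conf_n(S)/S)$,
where $S$ acts by translations. In the same way, for $i\in I$, the
kernel $\Pi_i$ of $\Mod(S,\{p_i,p_{\rho(i)}\})\to\Mod(S)$ is
$\pi_1(\Conf_2(S)/S)=\pi_1(S\setminus\{0\})$. The forgetful maps define
an action of $\Gamma$ on $\Pi':=\prod_{i\in I}\Pi_i$ by conjugation, and
a $\Gamma$-equivariant homomorphism $\psi:\Pi\to\Pi'$. It is induced by
$$
\Conf_n(S)/S\to(S\setminus\{0\})^I,\quad
(z_1,\dots,z_n)\mapsto(z_i-z_{\rho(i)})_{i\in I}.
$$
Define an equivariant homomorphism $\mu':\Pi'\to H$ by
$(\gamma_i)_{i\in I}\mapsto\sum_{i\in I}w_i[\gamma_i]$. Since each block
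has sum zero, Lemma \ref{lem:cocycle} gives $\mu=\mu'\circ\psi$. In
particular, $\mu'$ is surjective.

Let $K':=\ker\mu'$. We make $H_d(K';\Q)$ an $R$-module by letting
$t^{-\mu'(x)}$ act as conjugation by $x\in\Pi'$, and put
$$
D:=H_d(K';\Q)\otimes_RF.
$$
Then $\Gamma$ acts semilinearly on $D$, and $\beta\in\Pi$ acts as
$t^{-\mu(\beta)}$. By the K\"unneth formula, $D$ is the tensor product
of the spaces $V^{(\pm w_i)}_{\{0\}}$, $i\in I$. The sign depends only
on the convention for the deck action. By \eqref{eq:dim} and
\eqref{eq:exact}, each factor is one-dimensional, and is spanned by a
lift of a small loop around $0$. Hence $D$ is a $\mu$-line, and $\psi$
induces a $\Gamma$-equivariant map $H_d(K_A;\Q)\to D$.

To see that this map is not zero, place the roots at distinct points of
$S$. Let the points $z_i$, $i\in I$, move independently on small circles
centered at $z_{\rho(i)}$, with pairwise distinct radii. This defines a
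$d$-dimensional torus in $\Conf_n(S)/S$ whose fundamental group maps
into $K_A$. Its image in $(S\setminus\{0\})^I$ is a product of small
loops around $0$, and so represents a generator of $D$.
Now Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\begin{cor}
Suppose $g=1$. The group $\Gamma_\xi$ is finitely generated unless
exactly two of the $m_i$ are non-zero, in which case it is not. It is
finitely generated but not finitely presented if and only if one of the
following conditions holds.
\begin{enumerate}
\item[(i)] Exactly three of the $m_i$ are non-zero.
\item[(ii)] Exactly four of the $m_i$ are non-zero, and they form two
pairs with sum zero.
\end{enumerate}
\end{cor}
\begin{proof}
Let $m'\in\Z^{n'}$ be obtained from $m$ by deleting the entries equal to
$0$. Then $n-\nu(m)=n'-\nu(m')$ and $\nu(m')\leq n'/2$. So $n-\nu(m)=1$
if and only if $n'=2$, and $n-\nu(m)=2$ if and only if (i) or (ii)
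holds.
\end{proof}

\subsection{The relative case}

Finally we consider the compact surface $\Sigma$ obtained from $S$ by
removing small open disks around the points of $P$. Its mapping class
group $\Mod(\Sigma)$, which fixes the boundary pointwise, is a central
extension of $\Gamma$ by the group $T\cong\Z^n$ of boundary Dehn twists.
Let $\eta$ be a $k$-framing of $\Sigma$, taken up to homotopy relative
to the boundary. It defines a $k$-framing $\xi$ of $S\setminus P$. The
stabilizer $\Mod(\Sigma)_\xi$ is the preimage of $\Gamma_\xi$, so it has
the same finiteness properties. The {\it relative} stabilizer
$\Mod(\Sigma)_\eta$ is a subgroup of it.

\begin{prop}\label{prop:relative}
Suppose $m_i=-k$ for at most one index $i$. Then $\Mod(\Sigma)_\eta$ is
of type $F_j$ (resp.\ $FP_j$) if and only if $\Gamma_\xi$ is.
\end{prop}
\begin{proof}
The relative $k$-framings which induce $\xi$ and have the same boundary
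values as $\eta$ form a torsor under
$$
\ker\bigl(H^1(\Sigma,\partial\Sigma;\Z)\to H^1(\Sigma;\Z)\bigr)
\cong\Z^n/\Z(1,\dots,1).
$$
Since $\Mod(\Sigma)$ acts trivially on this group, the map
$\varphi\mapsto\varphi_*\eta-\eta$ is a homomorphism on
$\Mod(\Sigma)_\xi$. Its kernel is $\Mod(\Sigma)_\eta$. The rotation
number of the $i$-th boundary curve is $\pm(m_i+k)$, so the twist along
this curve is sent to $\pm(m_i+k)$ times the $i$-th basis vector. By the
assumption, the image of $T$ has finite index in
$\Z^n/\Z(1,\dots,1)$. Hence $T\cdot\Mod(\Sigma)_\eta$ has finite index
in $\Mod(\Sigma)_\xi$. It follows that the map
$\Mod(\Sigma)_\eta\to\Gamma_\xi$ has image of finite index. Its kernel
is a finitely generated abelian group. This proves the proposition.
\end{proof}

Thus Theorems \ref{thm:lower}, \ref{thm:genus2} and \ref{thm:genus1}
give the same finiteness lengths and bounds for these relative
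stabilizers. When two or more boundary curves have rotation number $0$,
the proof of Proposition \ref{prop:relative} does not apply, and we
leave this case open.

\end{document}
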